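\documentclass[reprint,onecolumn,amsmath,amssymb,aps,pre,nofootinbib]{revtex4-2}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\df}{df}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\TV}{TV}
\newtheorem{result}{Result}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Nadaraya--Watson kernel smoothing renormalizes its bandwidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An analogy with the random energy model predicts the pointwise limit of the Nadaraya--Watson estimator in high dimensions, but has so far not yielded its generalization error. Here we compute that error rigorously. For exponentially many samples on the sphere in dimension $d$, our formula holds for every square-integrable target, and its error is of the optimal order $d^{-1/2}$. We also show that no smoother with non-negative weights improves asymptotically on the estimator tuned to its condensation threshold. For Gaussian data with arbitrary covariance, we obtain a dimension-free formula for multi-index targets. In it, the randomness of the data renormalizes the bandwidth much as it renormalizes the ridge in linear regression, with $\log n$ in the role of the sample size $n$.
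\end{abstract}

\maketitle

\section{Introduction}

Suppose that we observe $n$ independent inputs $x_\mu\in\mathbb{R}^d$ with labels $y_\mu=f(x_\mu)+\varepsilon_\mu$, where the noise is independent and centered, with variance $\sigma^2\ge0$. The Nadaraya--Watson (NW) estimator with a radial basis function kernel predicts
\begin{equation}\label{eq:nw}
\hat f(x)=\sum_{\mu=1}^n p_\mu y_\mu,\qquad
p_\mu=\frac{e^{-\beta|x-x_\mu|^2/2}}{\sum_{\nu}e^{-\beta|x-x_\nu|^2/2}} .
\end{equation}
The limit $\beta\to\infty$ is the nearest-neighbor rule. We would like to know the generalization error $R=\E[(\hat f(x)-f(x))^2]$, averaged over the training set and over a test point drawn from the input distribution. For ridge regression, the answer is known in detail, and is organized around a renormalized ridge parameter \cite{atanasov,cheng}.

Zavatone-Veth and Pehlevan \cite{zp} observed that the $p_\mu$ are the Gibbs weights of a random energy model (REM) \cite{derrida}. They considered $n=e^{\alpha d}$ points on the sphere of radius $\sqrt d$ and a target $g(\langle w,x\rangle/d)$. Building on Lucibello and M\'ezard \cite{lm}, they gave a non-rigorous large deviations argument that
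\begin{equation}\label{eq:zp}
\hat f(x)\sim g(r_\ast\langle w,x\rangle/d)
\end{equation}
for an explicit $r_\ast(\alpha,\beta)$. At a typical test point, however, $\langle w,x\rangle/d$ is of order $d^{-1/2}$, and corrections to \eqref{eq:zp} can be as large as the signal. For $g$ positive-homogeneous of degree $k$, they therefore conjectured that $R/\E f^2\sim(1-r_\ast^k)^2+\delta$, with $\delta$ undetermined. They also left open error bounds, other kernels, multi-index targets, and anisotropic data.

Several related works describe the weights in \eqref{eq:nw}. The closest is that of Biroli and M\'ezard \cite{bm} on kernel density estimation with $\log n\propto d$. They found the condensation threshold and the fluctuations of the denominator, including for anisotropic Gaussian data, but labels do not enter their problem. The estimator is also an instance of self-normalized importance sampling, so its convergence for wide kernels falls under the sample size criterion of Chatterjee and Diaconis \cite{cd}. That criterion does not say what is computed below the threshold. More recently, Bruno et al.\ \cite{bruno} obtained limit laws for softmax averages in fixed dimension, and Alemanno \cite{alemanno} gave a signal-to-noise analysis for clustered binary data in which the REM participation ratio controls the variance. We know of no previous formula for $R$ in the high-dimensional regimes considered here.

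In this paper, we show that in both phases the estimator averages labels drawn from the data distribution tilted by the kernel at inverse bandwidth $\min\{\beta,\beta_c\}$, where $\beta_c$ is the condensation threshold. The error then takes the form
\begin{equation}\label{eq:summary}
R\simeq\cB+(1-\beta_c/\beta)_+\,(\cV+\sigma^2),
\end{equation}
where $\cB$ and $\cV$ are the squared bias and the variance of $f$ under the tilted distribution. On the sphere, we prove \eqref{eq:zp} with a rate, prove \eqref{eq:summary} for all targets, and thereby determine $\delta$. We then show that $\beta_c$ is optimal among all direct smoothers, and compute the leading finite-size correction there. Finally, we prove \eqref{eq:summary} for Gaussian data with any covariance and sample size, with an error controlled by an effective dimension. Throughout, $C$ and $c$ are positive constants that may change from line to line.

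\section{The energy selected by the weights}\label{sec:rem}

All of our upper bounds rest on one estimate for a REM with non-Gaussian energies. Let $u_1,\dots,u_n$ be i.i.d., let $p_\mu\propto e^{-\theta u_\mu}$ with $1\le\theta<\infty$, and write the mean density of states as
\begin{equation}\label{eq:dos}
n\,\Prob(u_1\in du)=e^{u+\Delta}q(u)\,du ,
\end{equation}
where $q$ is a continuously differentiable probability density. Below, $q$ will be the density of the energy under a tilted data distribution, and $\theta$ the ratio of $\beta$ to the inverse bandwidth of the tilt. We assume that, for some scale $v$ and constant $C_0$,
\begin{gather}
q(u)\ge\frac1{C_0v}\ \text{ for }|u|\le v,\qquad |q'(u)|\le\frac{C_0}{v^2}e^{-|u|/v}\ \text{ for all }u, \label{eq:H1}\\
\Delta\ge-v/4,\qquad\text{and either }\theta=1\text{ or }\Delta\le v/4 . \label{eq:H2}
\end{gather}
Integrating the bound on $q'$ gives $q(u)\le C_0v^{-1}e^{-|u|/v}$.

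Let $G_\mu$ be the event that $u_\nu\le v/2$ for some $\nu\ne\mu$, and let $G=\bigcap_\mu G_\mu$. With $Z=\sum_{\nu\ge2}e^{-\theta u_\nu}$, exchangeability gives
\begin{equation}\label{eq:omega}
\E\sum_\mu p_\mu\one_{G_\mu}F(u_\mu)=\int F\omega q\,du,\qquad
\omega(u)=e^{u+\Delta}\,\E\frac{\one_{G_1}}{1+e^{\theta u}Z}.
\end{equation}
We write $Y=\E\sum_\mu p_\mu^2$ for the participation ratio.

\begin{lemma}\label{lem:rem}
If $v$ exceeds a constant depending only on $C_0$, then $\Prob(G^c)\le e^{-v^2}$ and
\begin{gather}
\int_{-v}^v\omega\,du\le Cv,\qquad \sup_{|u|\ge v}\omega\le C,\qquad\sup_u\omega\le Cv, \label{eq:loc}\\
\Big|Y-\Big(1-\frac1\theta\Big)+\frac1\theta\int\omega q'\,du\Big|\le e^{-v^2}, \label{eq:ibp}
\end{gather}
where $C$ depends only on $C_0$. In particular, $\int\omega e^{-|u|/v}du\le Cv$ and $|Y-(1-1/\theta)|\le C/v$.
\end{lemma}

The limit $1-1/\theta$ is the classical REM value \cite{gross}, and integration by parts is a standard route to such identities \cite{bovier}. What we need in addition is a bound that is uniform across the transition.

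To prove the lemma, note that the number of levels below $v/2$ is binomial. Integrating \eqref{eq:dos} over $[v/2-1,v/2]$ shows that its mean $N$ is at least $e^{v/4-1}/(C_0v)$. The event $G$ holds when there are two such levels, so Chernoff's bound gives $\Prob(G^c)\le e^{-N/8}\le e^{-v^2}$.

The first bound in \eqref{eq:loc} follows from $\int\omega q\le1$ and \eqref{eq:H1}. For $u\ge u'\ge v/2$, we have $e^{\theta u'}Z\ge1$ on $G_1$, and hence
\begin{equation}
\frac{e^u}{1+e^{\theta u}Z}\le\frac{e^{(1-\theta)u}}{Z}\le\frac{e^{(1-\theta)u'}}{Z}\le\frac{2e^{u'}}{1+e^{\theta u'}Z}.
\end{equation}
Thus $\omega(u)\le2\omega(u')$, and averaging over $u'\in[v/2,v]$ gives $\omega(u)\le C$ for $u\ge v$. Now let $u\le-v$. If $\Delta\le v/4$, then $\omega(u)\le e^{u+\Delta}\le1$. Otherwise $\theta=1$, in which case $\omega$ is non-decreasing and $\omega(u)$ is at most its average over $[-v,v]$. Lastly, $e^{-u}\omega(u)$ is non-increasing, so $\omega(u)\le e\int_{u-1}^u\omega\le Cv$. This proves \eqref{eq:loc}.

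Because $\partial p_1/\partial u_1=-\theta p_1(1-p_1)$, both $\omega$ and $\omega'$ are bounded, and
\begin{equation}
-\int\omega q'\,du=\int\omega'q\,du=\E\sum_\mu p_\mu\one_{G_\mu}(1-\theta+\theta p_\mu).
\end{equation}
We divide by $\theta$ and remove the indicators at a cost of at most $\Prob(G^c)$, which gives \eqref{eq:ibp}. The last two claims follow from \eqref{eq:loc} and \eqref{eq:H1}.

Since no constant depends on $\theta$, the risk formulas below extend to the nearest-neighbor rule by dominated convergence.

\section{Pointwise predictions for spherical data}\label{sec:point}

In Sections \ref{sec:point}--\ref{sec:window}, the inputs are uniform on the sphere of radius $\sqrt d$, where the kernel is proportional to $e^{\beta\langle x,x_\mu\rangle}$. We take $d$ large, let $\alpha=(\log n)/d$ lie in a compact subset of $(0,\infty)$, and let $\beta\ge\beta_0>0$. Constants depend only on this subset and on $\beta_0$. Let $r(b)\in(0,1)$ solve $b=r/(1-r^2)$. As in \cite{zp}, we set
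\begin{equation}
r_c=\sqrt{1-e^{-2\alpha}},\qquad\beta_c=\frac{r_c}{1-r_c^2},\qquad r_\ast=r(\min\{\beta,\beta_c\}).
\end{equation}

\begin{result}\label{res:point}
Let $\sigma=0$ and $f(x)=g(\langle w,x\rangle/d)$, with $|w|^2=d$ and $g$ a $1$-Lipschitz function. At every test point $x$,
\begin{equation}
\E\big[(\hat f(x)-g(r_\ast\langle w,x\rangle/d))^2\big]\le C/d .
\end{equation}
\end{result}

The overlaps $t_\mu=\langle x,x_\mu\rangle/d$ have density $c_d(1-t^2)^{(d-3)/2}$, with $c_d\asymp\sqrt d$. Fix $b\le\beta$ in a compact subset of $(0,\infty)$, and put $r=r(b)$, $u=bd(r-t)$ and $\theta=\beta/b$. Then \eqref{eq:dos} holds with $q\propto e^{\Lambda(t)}$, where
\begin{equation}
\Lambda(t)=bd(t-r)+\frac{d-3}2\log\frac{1-t^2}{1-r^2}.
\end{equation}
We have $\Lambda(r)=0$, $\Lambda'(r)=3b$, and $\Lambda''(t)=-(d-3)(1+t^2)/(1-t^2)^2\le-(d-3)$. Taylor expansion and dominated convergence give $\int e^\Lambda dt\asymp d^{-1/2}$ and, locally uniformly in $y$,
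\begin{equation}\label{eq:sphereclt}
\sqrt V q(\sqrt Vy)\to\varphi(y),\qquad Vq'(\sqrt Vy)\to\varphi'(y),\qquad V=\frac{dr^2}{1+r^2},
\end{equation}
where $\varphi$ is the standard normal density.

For the tails, we use $|\Lambda'(t)|\le C(1+d|t-r|)/(1-t^2)$. The same concavity bound, with $d-5$ in place of $d-3$, gives $e^{\Lambda}/(1-t^2)\le Ce^{-(d-5)(t-r)^2/2}$. Hence $|q'(u)|\le Cd^{-1}e^{-cu^2/d}$, and \eqref{eq:H1} holds with $v=L\sqrt d$ for any fixed $L$. Matching normalizations in \eqref{eq:dos},
\begin{equation}\label{eq:Delta}
\Delta=\log\Big[nc_d(1-r^2)^{(d-3)/2}\int e^\Lambda dt\Big]=\frac d2\log\frac{1-r^2}{1-r_c^2}+O(1).
\end{equation}

Now take $b=\min\{\beta,\beta_c\}$, so that $r=r_\ast$ and \eqref{eq:H2} holds. By \eqref{eq:loc}, $\int u^2\omega q\le Cd$, while $G^c$ has exponentially small probability. Lemma \ref{lem:rem} thus yields
\begin{equation}\label{eq:two}
\E\sum_\mu p_\mu(t_\mu-r)^2\le\frac Cd,\qquad|Y-(1-b/\beta)|\le\frac C{\sqrt d}.
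\end{equation}
With $\rho=\langle w,x\rangle/d$, we can write $\langle w,x_\mu\rangle/d=\rho t_\mu+\sqrt{(1-\rho^2)(1-t_\mu^2)}\,s_\mu$. Here $s_\mu$ is one coordinate of a uniform point on the unit sphere in $\mathbb{R}^{d-1}$, so it is independent of the overlaps and $\E s_\mu^2=1/(d-1)$. Result \ref{res:point} now follows from Jensen's inequality and \eqref{eq:two}.

\section{Generalization error on the sphere}\label{sec:risk}

We now allow any square-integrable target, which may depend on $d$. Expand it in spherical harmonics as $f=\sum_{\ell\ge0}f_\ell$, and define
\begin{equation}
\cB(r)=\sum_{\ell\ge1}(1-r^\ell)^2\|f_\ell\|^2,\qquad\cV(r)=\sum_{\ell\ge1}(1-r^{2\ell})\|f_\ell\|^2 ,
\end{equation}
with norms taken under the input distribution.

\begin{result}\label{res:risk}
For every square-integrable $f$,
\begin{equation}\label{eq:sphererisk}
\big|R-\cB(r_\ast)-(1-\beta_c/\beta)_+\big(\cV(r_\ast)+\sigma^2\big)\big|\le\frac{C(\Var f+\sigma^2)}{\sqrt d}.
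\end{equation}
\end{result}

As $\cB(r_\ast)\ge(1-r_c)^2\Var f$, this is a relative error bound when $\sigma=0$.

We use two classical facts \cite{atkinson}. Let $T_tf(x)$ be the average of $f$ over the points with overlap $t$ with $x$. The Funk--Hecke formula states that $T_tf_\ell=Q_\ell(t)f_\ell$, where $Q_\ell$ is the Gegenbauer polynomial with $Q_\ell(1)=1$. Laplace's representation states that $Q_\ell(t)=\E\psi^\ell$, where $\psi=t+i\sqrt{1-t^2}\,s$ and $s$ is distributed as $s_\mu$ above.

The overlaps are independent of $x$. Given $x$ and the overlaps, the $x_\mu$ are independent and uniform on their level sets. A conditional bias-variance decomposition therefore gives the exact formula
\begin{equation}\label{eq:exact}
R=\sigma^2Y+\sum_{\ell\ge1}\|f_\ell\|^2\,\E\Big[\Big(1-\sum_\mu p_\mu Q_\ell(t_\mu)\Big)^2+\sum_\mu p_\mu^2\big(1-Q_\ell(t_\mu)^2\big)\Big].
\end{equation}
Simon used such a mode-by-mode decomposition for the nearest-neighbor rule in low dimensions \cite{simon}.

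To control all degrees at once, we note that $|\psi|\le1$, that $\E\psi=t$, and that
\begin{equation}
\psi^\ell-r^\ell-\ell r^{\ell-1}(\psi-r)=(\psi-r)^2\sum_{j=0}^{\ell-2}(j+1)r^j\psi^{\ell-2-j}.
\end{equation}
For all $\ell$, $t\in[-1,1]$ and $r\in[0,1)$, it follows that
\begin{equation}\label{eq:Q}
|Q_\ell(t)-r^\ell-\ell r^{\ell-1}(t-r)|\le\frac{(t-r)^2+1/(d-1)}{(1-r)^2}.
\end{equation}
We insert this into \eqref{eq:exact} and use $\ell r^{\ell-1}\le1/(1-r)$. By Cauchy--Schwarz and the first bound in \eqref{eq:two}, $\E\sum_\mu p_\mu^2|t_\mu-r|\le C\sqrt{Y/d}$. We obtain
\begin{equation}\label{eq:expansion}
R=\cB(r)+\cB'(r)\,\E\sum_\mu p_\mu(t_\mu-r)+Y\big(\cV(r)+\sigma^2\big)+O\big(d^{-1}+\sqrt{Y/d}\big)\Var f .
\end{equation}
Since $|\cB'(r)|\le C\Var f$, Result \ref{res:risk} follows from \eqref{eq:two}.

We can now identify $\delta$. Let $\sigma=0$, and let $g\ne0$ be positive-homogeneous of degree $k$, so that $f(x)$ is proportional to $g(\langle w,x\rangle/\sqrt d)$. Put $\Gamma(r)=\E[g(z_1)g(z_2)]/\E[g(z_1)^2]$, where $z_1,z_2$ are standard normal with correlation $r$. By \eqref{eq:Q}, $\sum_\ell r^\ell\|f_\ell\|^2=\langle f,T_rf\rangle+O(\|f\|^2/d)$. The projections onto $w/\sqrt d$ of two uniform points with overlap $r$ converge to $(z_1,z_2)$, with bounded moments of every order. Hence $\langle f,T_rf\rangle/\|f\|^2\to\Gamma(r)$, and
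\begin{equation}
\delta=1-2\Gamma(r_\ast)+\Gamma(r_\ast^2)+(1-\beta_c/\beta)_+\big(1-\Gamma(r_\ast^2)\big)-(1-r_\ast^k)^2 .
\end{equation}
This is of order one and can have either sign. For a linear link, $\delta=(1-\beta_c/\beta)_+e^{-2\alpha}$, so the error grows with $\beta$ in the condensed phase even though \eqref{eq:zp} has frozen. For $g(t)=|t|$, we have $\Gamma(r)=\frac2\pi(\sqrt{1-r^2}+r\arcsin r)$, and $\delta\to-2/\pi$ as $\beta\to0$. The reason is that, at typical test points, the mean predictor is $\sum_\ell r_\ast^\ell f_\ell$, which smooths the link function as well as rescaling its argument.

\section{Optimal direct smoothing}\label{sec:opt}

Formula \eqref{eq:sphererisk} is minimized at $\beta=\beta_c$, for every target and noise level. One might hope to do better with another kernel. Call $\hat f(x)=\sum_\mu p_\mu y_\mu$ a \emph{direct smoother} if the weights are non-negative, sum to one, and are measurable functions of $x,x_1,\dots,x_n$ alone. This class contains all non-negative kernels, bandwidths adapted to the inputs, and $k$-nearest-neighbor rules.

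\begin{result}\label{res:opt}
Let $O$ be a Haar-distributed orthogonal matrix. For every direct smoother and every square-integrable $f$,
\begin{equation}
\E_O R(f\circ O)\ge(1-C/\sqrt d)\,\cB(r_c).
\end{equation}
\end{result}

For rotation-invariant weights the average over $O$ can be dropped. By Result \ref{res:risk}, the NW estimator at $\beta_c$ attains this bound to leading order.

Noise only increases the error, so we set $\sigma=0$ and condition on all the inputs. By Funk--Hecke, $\E_O[f_\ell(Ox)f_{\ell'}(Ox')]$ vanishes for $\ell\ne\ell'$, and equals $\|f_\ell\|^2Q_\ell(\langle x,x'\rangle/d)$ for $\ell=\ell'$. The residuals $S_\ell=f_\ell(Ox)-\sum_\mu p_\mu f_\ell(Ox_\mu)$ are therefore orthogonal. Applying Cauchy--Schwarz to $\E_O[S_\ell f_\ell(Ox)]$ gives
\begin{equation}
\E_OS_\ell^2\ge\|f_\ell\|^2\Big(1-\sum_\mu p_\mu Q_\ell(t_\mu)\Big)^2 .
\end{equation}
If $|t|\le r_c$, then \eqref{eq:Q} with $r=|t|$ and the parity of $Q_\ell$ give $Q_\ell(t)\le r_c^\ell+C/d$. Moreover,
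\begin{equation}
\Prob\Big(\max_\mu|t_\mu|>r_c\Big)\le\frac{2nc_d}{r_c}\int_{r_c}^1t(1-t^2)^{(d-3)/2}dt=\frac{2c_de^{\alpha}}{r_c(d-1)}\le\frac C{\sqrt d}.
\end{equation}
Off this event, $\E_OS_\ell^2\ge(1-C/d)(1-r_c^\ell)^2\|f_\ell\|^2$ for every $\ell\ge1$. Summing over $\ell$ proves the claim.

The obstruction is thus geometric. With high probability no training point has overlap above $r_c$ with the test point, and non-negative weights cannot extrapolate.

\section{Finite-size corrections at the transition}\label{sec:window}

Since the best bandwidth is critical, the corrections at the transition are of particular interest. Let $\Phi$ be the standard normal distribution function, let $M=\varphi/\Phi$, and put $V_c=dr_c^2/(1+r_c^2)$.

\begin{result}\label{res:window}
Let $\beta=\beta_c(1-z/\sqrt{V_c})$ with $z\in\mathbb{R}$ fixed. Uniformly over $\Var f+\sigma^2\le1$,
\begin{equation}\label{eq:window}
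R=\cB(r_c)+\frac1{\sqrt{V_c}}\left[\frac{r_c(1-r_c^2)}{1+r_c^2}|\cB'(r_c)|\big(z+M(z)\big)+\big(\cV(r_c)+\sigma^2\big)M(z)\right]+o(d^{-1/2}).
\end{equation}
\end{result}

Setting $z=0$ shows that the rate in Result \ref{res:risk} cannot be improved.

We apply Section \ref{sec:point} with $b=\beta$ and $\theta=1$. Expanding $r(b)$ and \eqref{eq:Delta} gives
\begin{equation}\label{eq:rz}
r=r_c-\frac{z\sqrt{V_c}}{\beta_cd}+O(1/d),\qquad\Delta=z\sqrt{V_c}+O(1).
\end{equation}
Thus \eqref{eq:H2} holds for $L$ large enough, and \eqref{eq:two} and \eqref{eq:expansion} remain valid.

We truncate the partition function as in the critical REM \cite{bkl}. By \eqref{eq:dos}, the expected number of levels below $-\Delta$ is at most $\sup q\to0$. For continuous $F$ with $|F|\le1$, the sum
\begin{equation}
\sum_\mu e^{-u_\mu-\Delta}F(u_\mu/\sqrt V)\one\{u_\mu>-\Delta\}
\end{equation}
has variance at most $\sup q$, and by \eqref{eq:sphereclt} its mean tends to $\int_{-z}^\infty F\varphi$. Dividing by the case $F=1$ shows that $\sum_\mu p_\mu F(u_\mu/\sqrt V)\to\int_{-z}^\infty F\varphi/\Phi(z)$ in probability. The second moment bound in \eqref{eq:two} supplies uniform integrability, so
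\begin{equation}\label{eq:meanu}
\E\sum_\mu p_\mu u_\mu=\sqrt V\,\big(M(z)+o(1)\big).
\end{equation}

For $\theta=1$ the function $\omega$ is non-decreasing, and hence bounded by $C$. Also, $\sqrt V\int|q'+uq/V|\,du\to0$ by \eqref{eq:sphereclt} and dominated convergence. Then \eqref{eq:ibp} and \eqref{eq:meanu} give $Y=(M(z)+o(1))/\sqrt V$. Substituting this, \eqref{eq:rz} and \eqref{eq:meanu} into \eqref{eq:expansion}, with $t_\mu-r=-u_\mu/(\beta d)$, proves \eqref{eq:window}.

\section{Anisotropic data}\label{sec:gauss}

We now take $x,x_\mu\sim\cN(0,\Sigma)$ for an arbitrary positive-definite $\Sigma$, and assume no relation between $d$ and $n\ge2$. All constants in this section are absolute. We write $\lambda=1/\beta$ for the squared bandwidth, and $\df_j(\kappa)=\tr[\Sigma^j(\Sigma+\kappa)^{-j}]$. Define the renormalized bandwidth by
\begin{equation}\label{eq:kappa}
\kappa=\max\{\lambda,\kappa_c\},\qquad\log\det(1+\Sigma/\kappa_c)-\df_1(\kappa_c)+\df_2(\kappa_c)=2\log n .
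\end{equation}
We will see that $\kappa_c$ is unique. Its equation is the finite-size form of the condensation condition of \cite{bm}. The same function appears as the coding rate of mismatched Gaussian codebooks, where the tilted law describes the matching codeword \cite{dk,kz}.

Put $A=\Sigma(\Sigma+\kappa)^{-1}$ and $D=\df_2(\kappa)$. Given $x$, let $X\sim\cN(Ax,\kappa A)$, and define
\begin{equation}\label{eq:Rk}
R_\kappa=\E\big(f(x)-\E[f(X)\mid x]\big)^2+\Big(1-\frac\lambda\kappa\Big)\big(\E\Var[f(X)\mid x]+\sigma^2\big).
\end{equation}

\begin{result}\label{res:gauss}
Let $W\in\mathbb{R}^{d\times K}$, and let $Y_x=\E[\sum_\mu p_\mu^2\mid x]$. One can construct vectors $\tilde\eta_\mu$ that, given $x$ and the weights, are independent copies of $W^\top X$, such that
\begin{equation}\label{eq:coupling}
\E\sum_\mu p_\mu\one\{W^\top x_\mu\ne\tilde\eta_\mu\}\le C\sqrt{K/D},\qquad\E\,|Y_x-(1-\lambda/\kappa)|\le C/\sqrt D .
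\end{equation}
If $f(x)=g(W^\top x)$ with $g$ measurable and $|g|\le1$, then
\begin{equation}\label{eq:bounded}
|R-R_\kappa|\le C(1+\sigma^2)\sqrt{K/D}.
\end{equation}
If $f(x)=g(\langle w,x\rangle)$ with $g$ a $1$-Lipschitz function and $D\ge2$, then with $\tau^2=\kappa w^\top Aw$,
\begin{equation}\label{eq:lip}
|R-R_\kappa|\le C(\tau^2+\sigma^2)\frac{\log D}{\sqrt D}+Ce^{-cD}\,w^\top\Sigma w\,\log n .
\end{equation}
\end{result}

Thus the target may depend on any $o(D)$ directions. For a linear target,
\begin{equation}\label{eq:linear}
R_\kappa=\kappa^2w^\top\Sigma(\Sigma+\kappa)^{-2}w+\Big(1-\frac\lambda\kappa\Big)\big(\kappa\,w^\top\Sigma(\Sigma+\kappa)^{-1}w+\sigma^2\big).
\end{equation}
The first term is the squared bias of ridge regression at renormalized ridge $\kappa$. In that problem, $\kappa$ solves $1-\lambda/\kappa=\df_1(\kappa)/n$ \cite{atanasov,cheng}. Here, $1-\lambda/\kappa$ is the participation ratio of the weights.

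In proving \eqref{eq:coupling}, we may assume that $W$ has rank $K$, that $D$ is large, and that $K/D$ is small, as the claims are otherwise trivial.

\paragraph*{Tilting.} For the moment, let $\kappa>0$ be arbitrary and fix $x$. We work in the eigenbasis of $\Sigma$, and write $a_i$ for the eigenvalues of $A$ and $\bar x=\Sigma^{-1/2}x$. Tilting $\cN(0,\Sigma)$ by $e^{-|X-x|^2/2\kappa}$ gives the law of $X=Ax+B\xi$, where $B=(\kappa A)^{1/2}$ and $\xi$ is standard normal. Under this law, centering $|X-x|^2/2\kappa$ gives
\begin{equation}\label{eq:quad}
u=\tfrac12(\xi^\top A\xi-\tr A)+\langle h,\xi\rangle,\qquad h_i=-a_i\sqrt{1-a_i}\,\bar x_i ,
\end{equation}
which has variance $V=\frac12\tr A^2+|h|^2$. The Kullback--Leibler divergence of the tilted law from $\cN(0,\Sigma)$ is
\begin{equation}
I_x(\kappa)=\frac12\sum_i\big[a_i^2\bar x_i^2-a_i-\log(1-a_i)\big],\qquad\text{with}\qquad-\kappa\,\partial_\kappa I_x=V\ge\tfrac12\df_2(\kappa).
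\end{equation}
The density of $\cN(0,\Sigma)$ with respect to the tilted law is $e^{u-I_x}$. Hence \eqref{eq:dos} holds with $\Delta=\log n-I_x(\kappa)$ and $q$ the density of \eqref{eq:quad}, and the weights have $\theta=\kappa/\lambda$. Both $I_x$ and $\E I_x$ decrease strictly from $\infty$ to $0$, and the equation in \eqref{eq:kappa} reads $\E I_x(\kappa_c)=\log n$.

\paragraph*{Concentration of the bandwidth.} From now on $\kappa$ is given by \eqref{eq:kappa}. Let $\kappa_x$ be the larger of $\lambda$ and the root of $I_x=\log n$. Quantities evaluated at $\kappa_x$ carry a subscript $x$, except that $q$, $u$ and $\omega$ always refer to $\kappa_x$. This choice makes $\Delta\ge0$, with equality if $\theta>1$, so \eqref{eq:H2} holds. Put
\begin{equation}
\Xi=I_x(\kappa)-\E I_x(\kappa)=\frac12\sum_ia_i^2(\bar x_i^2-1),\qquad T=\{|\Xi|\le D/16\}.
\end{equation}
As $\sum_ia_i^4\le D$, we have $\E\Xi^2\le D/2$, and Bernstein's inequality gives $\Prob(T^c)\le2e^{-cD}$.

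On $[\kappa/2,2\kappa]$, each $a_i$ changes by at most a factor of two. So $I_x$ decreases there at rate at least $D/8$ in the logarithm of the bandwidth. Moreover, $\E I_x(\kappa)\le\log n$, with equality if $\kappa>\lambda$. It follows that on $T$
\begin{equation}\label{eq:eps}
\epsilon:=|\log(\kappa_x/\kappa)|\le8|\Xi|/D\le1/2,\qquad\text{and so}\qquad\E[\one_T\epsilon^2]\le32/D .
\end{equation}
On $T$ we also have $\sum_ia_i^2\bar x_i^2\le2D$. Hence $|h|^2\le2D$, $|h_x|^2\le8D$, and $D/4\le\tr A_x^2\le4D$.

\paragraph*{The weights.} We use the following local limit theorem, which is proved in Appendix \ref{app:llt}.

\begin{lemma}\label{lem:llt}
Let $u$ have the form \eqref{eq:quad}, with any vector $h$ and any matrix $0\preceq A\preceq1$. Suppose that its variance $V$ is large enough and that $V\le100\tr A^2$. Then its density $q$ is continuously differentiable, and with $\varphi_V$ the $\cN(0,V)$ density,
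\begin{equation}
|q'(u)|+|q(u)-\varphi_V(u)|\le CV^{-1}e^{-2|u|/\sqrt V}.
\end{equation}
\end{lemma}

For $x\in T$, this verifies \eqref{eq:H1} with $v=\sqrt{V_x}\asymp\sqrt D$. Lemma \ref{lem:rem} gives $|Y_x-(1-\lambda/\kappa_x)|\le C/\sqrt D$. Since $|\lambda/\kappa_x-\lambda/\kappa|\le\epsilon$, the second bound in \eqref{eq:coupling} follows from \eqref{eq:eps}.

\paragraph*{Decoupling labels from weights.} The next step is a quantitative equivalence of ensembles, in the spirit of \cite{df}. Fix $x\in T$, and let $\Pi_x$ project onto the range of $B_xW$. Write a point as $A_xx+B_x\xi$, so that its image under $W^\top$ and $\eta=\Pi_x\xi$ determine each other. Let $\nu_x$ be the law of that image under the tilt at $\kappa_x$, and $\nu(\cdot\mid u)$ its law given the energy. The tilt is a function of $u$, so $\nu(\cdot\mid u)$ is also the conditional law for a training point.

Put $\Pi^\perp=1-\Pi_x$. Given $\eta$, the energy is the sum of
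\begin{equation}
m(\eta)=\tfrac12(\eta^\top A_x\eta-\tr\Pi_xA_x)+\langle h_x,\eta\rangle
\end{equation}
and a variable of the form \eqref{eq:quad}, with matrix $A^\perp=\Pi^\perp A_x\Pi^\perp$ and vector $\Pi^\perp(h_x+A_x\eta)$. We have $0\le\tr A_x^2-\tr(A^\perp)^2\le2K$. By the triangle inequality, the conditional standard deviation therefore differs from $v$ by at most $\sqrt K+|\Pi_xh_x|+|\eta|$. Let $\varrho(\eta)$ be the sum of this quantity and $|m(\eta)|$. Since $\E m^2\le K+|\Pi_xh_x|^2$, we have $\E_\eta\varrho\le C(\sqrt K+|\Pi_xh_x|)$.

We claim that the conditional density $q(u\mid\eta)$ satisfies
\begin{equation}\label{eq:onesided}
\big(q(u)-q(u\mid\eta)\big)_+\le C\varrho(\eta)\,v^{-2}e^{-|u|/v}.
\end{equation}
If $\varrho\le cv$, then Lemma \ref{lem:llt} applies to both densities. The two approximating Gaussians have means and standard deviations within $\varrho$ of each other, and $\varrho\ge1$, so \eqref{eq:onesided} holds. If $\varrho>cv$, it holds because $q(u)\le Cv^{-1}e^{-|u|/v}$.

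By Bayes' rule, $q(u)\TV(\nu(\cdot\mid u),\nu_x)=\E_\eta(q(u)-q(u\mid\eta))_+$, where $\TV$ is total variation distance. Integrating \eqref{eq:onesided} against $\omega$ and using Lemma \ref{lem:rem}, we get
\begin{equation}\label{eq:tv1}
\E\Big[\sum_\mu p_\mu\TV\big(\nu(\cdot\mid u_\mu),\nu_x\big)\,\Big|\,x\Big]\le\frac{C(\sqrt K+|\Pi_xh_x|)}{\sqrt D}.
\end{equation}

\paragraph*{Replacing $\kappa_x$ by $\kappa$.} Let $\Pi$ project onto the range of $BW$, and let $\nu$ be the law of $W^\top X$ at bandwidth $\kappa$. The projector $\Pi$ is deterministic and $h\sim\cN(0,A^2(1-A))$, so $\E|\Pi h|^2\le K$.

The entries of $B$, $A$ and $A\sqrt{1-A}$ have logarithmic derivatives in $\log\kappa$ bounded by $1/2$, $1$ and $1$, respectively. On $T$, therefore, $B_x=(1+S)B$ with $S$ diagonal and $\|S\|\le\min\{C\epsilon,1/2\}$, and $|h_x-h|\le C\epsilon\sqrt D$. Every unit vector in the range of $\Pi_x$ equals $(1+S)y$ for some $y$ in the range of $\Pi$ with $|y|\le2$. Hence
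\begin{equation}\label{eq:pih}
|\Pi_xh_x|\le2|\Pi h|+C\epsilon\sqrt D .
\end{equation}

If $X$ is drawn from the tilt at $\kappa_x$, then $B^{-1}(X-Ax)$ has law $\cN(\xi_0,(1+S)^2)$. A direct computation gives
\begin{equation}\label{eq:xi0}
\xi_0=B^{-1}(A_x-A)x=(\kappa_x/\kappa-1)A_xA^{-1}h .
\end{equation}
Thus $|\xi_0|\le C\epsilon\sqrt D$ and $|\Pi\xi_0|\le C\epsilon(|\Pi h|+\epsilon\sqrt D)$. Projecting with $\Pi$ and applying Pinsker's inequality to the resulting $K$-dimensional Gaussians,
\begin{equation}\label{eq:tv2}
\TV(\nu_x,\nu)\le C\epsilon\big(\sqrt K+|\Pi h|+\epsilon\sqrt D\big).
\end{equation}

We combine \eqref{eq:tv1}, \eqref{eq:pih} and \eqref{eq:tv2}, and average over $x$ using \eqref{eq:eps} and Cauchy--Schwarz. This gives $\E\sum_\mu p_\mu\TV(\nu(\cdot\mid u_\mu),\nu)\le C\sqrt{K/D}$. Given $x$ and all the energies, the $W^\top x_\mu$ are independent. Coupling each of them maximally to a draw $\tilde\eta_\mu$ from $\nu$ proves \eqref{eq:coupling}.

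\paragraph*{The risk.} Noise adds exactly $\sigma^2\E Y_x$ to $R$, so it suffices to treat noiseless labels. Let $\tilde f=\sum_\mu p_\mu g(\tilde\eta_\mu)$. By conditional independence,
\begin{equation}\label{eq:tilde}
\E[(\tilde f-f(x))^2\mid x]=\big(f(x)-\E[f(X)\mid x]\big)^2+Y_x\Var[f(X)\mid x].
\end{equation}
If $|g|\le1$, the squared errors of $\hat f$ and $\tilde f$ differ by at most $8\sum_\mu p_\mu\one\{W^\top x_\mu\ne\tilde\eta_\mu\}$. Then \eqref{eq:bounded} follows from \eqref{eq:coupling}. The extension to Lipschitz links is a moment estimate, which we give in Appendix \ref{app:lip}.

\section{Power-law spectra}

Kernel smoothing of infinite-dimensional Gaussian covariates is known to converge slowly, with rates governed by small-ball probabilities \cite{mas}. Because \eqref{eq:lip} is dimension-free, it gives the exact constant as well. Let $\Sigma$ have eigenvalues $\Sigma_i=i^{-\gamma}$ with $\gamma>1$. Take a noiseless linear target with $\Sigma_iw_i^2=i^{-1-\gamma\varsigma}$, where $0<\varsigma<1$. If $n\to\infty$ with $d/\log n\to\infty$ and $\lambda=O(\kappa_c)$, we claim that
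\begin{equation}\label{eq:power}
R\sim\frac{\pi\kappa^\varsigma}{\gamma\sin\pi\varsigma}\Big(2-\varsigma-\frac\lambda\kappa\Big),\qquad
\kappa_c\sim\left[\frac{\pi(\gamma^2-1)}{2\gamma^2\sin(\pi/\gamma)\log n}\right]^\gamma .
\end{equation}

Indeed, all of the traces are Riemann sums in $y=i\kappa^{1/\gamma}$, with $a_i=1/(1+y^\gamma)$. The corresponding beta integrals give
\begin{equation}
\df_1\sim\frac{\pi\kappa^{-1/\gamma}}{\gamma\sin(\pi/\gamma)},\qquad\df_2\sim\Big(1-\frac1\gamma\Big)\df_1,\qquad\log\det(1+\Sigma/\kappa)\sim\gamma\df_1 .
\end{equation}
These determine $\kappa_c$ and show that $D\asymp\log n$. In the same way,
\begin{equation}
\tau^2=\sum_i\Sigma_iw_i^2(1-a_i)\sim\frac{\pi\kappa^\varsigma}{\gamma\sin\pi\varsigma},\qquad\sum_i\Sigma_iw_i^2(1-a_i)^2\sim(1-\varsigma)\tau^2 .
\end{equation}
The right-hand side of \eqref{eq:lip} is then $o(\tau^2)$, and \eqref{eq:linear} gives \eqref{eq:power}.

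The leading term is minimized at $\lambda=\kappa_c$, and the nearest-neighbor rule is worse by a factor of $(2-\varsigma)/(1-\varsigma)$. Ridgeless regression on $N$ samples has $\df_1(\kappa)=N$. The optimally tuned NW estimator on $n$ samples therefore has the same bias as ridgeless regression on only $N\sim2\gamma\log n/(\gamma^2-1)$ samples.

\section{Conclusions}

We have turned the REM picture of the NW estimator into a formula for its generalization error. Narrowing the kernel reduces the bias until the tilted data distribution lies at Kullback--Leibler divergence $\log n$ from the true one. Beyond that point the effective bandwidth freezes, and further narrowing only adds variance. The rescaling found in \cite{zp} is the isotropic trace of this effect. For Gaussian data it becomes the filter $\Sigma(\Sigma+\kappa)^{-1}$ of ridge regression, so the two methods shrink in the same way and differ mainly in how $\kappa$ depends on $n$.

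Several questions remain. We have proved optimality among direct smoothers, and sharpness of the error bound, only on the sphere. For anisotropic data, a well-chosen metric should help, and it would be interesting to find the best one. We have also not treated Gaussian data with targets that depend on a number of directions comparable to $D$. Finally, Lemma \ref{lem:rem} makes no reference to the data distribution, so other data and kernels are accessible once a local limit theorem is available for the tilted energy, jointly with the label.

\appendix

\section{Local limit theorem}\label{app:llt}

To prove Lemma \ref{lem:llt}, we diagonalize $A$. For $\operatorname{Re}\zeta<1$, the function $\mathcal M(\zeta)=\E e^{\zeta u}$ satisfies
\begin{equation}
\log\mathcal M(\zeta)=\sum_i\left[-\frac12\log(1-\zeta a_i)-\frac{\zeta a_i}2+\frac{\zeta^2h_i^2}{2(1-\zeta a_i)}\right],
\end{equation}
which equals $V\zeta^2/2+O(V|\zeta|^3)$ for $|\zeta|\le1/2$. Take $\zeta=\zeta_0+it$ with $\zeta_0=\pm2/\sqrt V$, so that $\mathcal M(\zeta_0)\le C$. The real part of $\zeta^2/(1-\zeta a_i)$ is largest at $t=0$. Together with $\log(1+a_i^2y)\ge a_i^2\log(1+y)$ for $y\ge0$, this gives
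\begin{equation}\label{eq:cf}
|\mathcal M(\zeta)|\le\mathcal M(\zeta_0)\prod_i(1+t^2a_i^2/2)^{-1/4}\le C(1+t^2/2)^{-V/400}.
\end{equation}
Fourier inversion of $e^{\zeta_0u}q(u)$ now shows that $q$ is continuously differentiable, and that
\begin{equation}
e^{\zeta_0u}|q'(u)|\le\int|\zeta|\,|\mathcal M(\zeta)|\,dt,\qquad
e^{\zeta_0u}|q(u)-\varphi_V(u)|\le\int|\mathcal M(\zeta)-e^{V\zeta^2/2}|\,dt .
\end{equation}
The first integral is at most $C/V$ by \eqref{eq:cf}. In the second, for $|t|$ below a small constant the integrand is at most $CV|\zeta|^3e^{-Vt^2/4}$, which integrates to $O(1/V)$. The remaining range contributes $O(e^{-cV})$. Choosing the sign of $\zeta_0$ to match that of $u$ completes the proof.

\section{Lipschitz link functions}\label{app:lip}

Here we prove \eqref{eq:lip}, with $W=w$ and noiseless labels. In \eqref{eq:tilde} we have $\Var[f(X)\mid x]\le\tau^2$, so replacing $Y_x$ by $1-\lambda/\kappa$ costs at most $C\tau^2/\sqrt D$. Let $\chi_\mu$ be the indicator in \eqref{eq:coupling}, and put $e_\mu=|\langle w,x_\mu-x\rangle|+|\tilde\eta_\mu-\langle w,x\rangle|$. Then
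\begin{equation}\label{eq:diff}
|(\hat f-f)^2-(\tilde f-f)^2|\le\sum_{\mu,\nu}p_\mu p_\nu\chi_\mu e_\mu e_\nu .
\end{equation}

The variable $\langle w,(A-1)x\rangle$ is a centered Gaussian with variance $\kappa w^\top A(1-A)w\le\tau^2$. Hence $\tilde\eta_\mu-\langle w,x\rangle$ is a centered Gaussian with variance at most $2\tau^2\le2w^\top\Sigma w$, and it is independent of the weights given $x$. The usual bound on Gaussian maxima then gives $\E\sum_\mu p_\mu e_\mu^4\le C(w^\top\Sigma w\log n)^2$. The complement of $T\cap G$ has probability at most $Ce^{-cD}$. By Cauchy--Schwarz, it contributes at most $Ce^{-cD}w^\top\Sigma w\log n$ to the mean of \eqref{eq:diff}. The same moment bound settles the case of bounded $D$.

For $x\in T$, we have $\omega\le C\sqrt D$. Since the weights depend only on the energies, \eqref{eq:omega} shows that $\E[\one_G\sum_\mu p_\mu F(x_\mu)\mid x]$ is at most $C\sqrt D$ times the mean of $F\ge0$ under the tilt at $\kappa_x$. Under that tilt, $\langle w,X-x\rangle$ is Gaussian with standard deviation at most $2\tau$ and mean $\langle w,(A-1)x\rangle+\langle Bw,\xi_0\rangle$. By \eqref{eq:eps} and \eqref{eq:xi0}, the last term has size at most $C\tau|\Xi|/\sqrt D$. Bernstein's inequality shows that $\one_T|\Xi|/\sqrt D$ is sub-Gaussian with an absolute constant. For $k\ge2$, it follows that
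\begin{equation}
\E\Big[\one_{T\cap G}\sum_\mu p_\mu e_\mu^k\Big]\le C\sqrt D\,(C\tau\sqrt k)^k .
\end{equation}
We take $k=2+\log D$, and apply H\"older's inequality to \eqref{eq:diff} with exponents $k/(k-2)$, $k$ and $k$. By \eqref{eq:coupling}, the contribution of $T\cap G$ is at most
\begin{equation}
(C/\sqrt D)^{1-2/k}\,CD^{1/k}\tau^2k\le C\tau^2\log D/\sqrt D ,
\end{equation}
which proves \eqref{eq:lip}.

\section{Table of notation}

The two data models enter Lemma \ref{lem:rem} as follows.
\begin{center}
\begin{tabular}{c|c|c}
Quantity & Sphere & Gaussian\\\hline
renormalized inverse bandwidth & $\min\{\beta,\beta_c\}$ & $1/\kappa$\\
energy $u$ & $bd(r-t)$ & centered $|X-x|^2/2\kappa_x$\\
temperature ratio $\theta$ & $\beta/b$ & $\kappa_x/\lambda$\\
order of the energy scale $v$ & $\sqrt d$ & $\sqrt D$\\
shrinkage of linear targets & $r_\ast$ & $\Sigma(\Sigma+\kappa)^{-1}$\\
limiting participation ratio & $(1-\beta_c/\beta)_+$ & $1-\lambda/\kappa$
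\end{tabular}
\end{center}

\begin{thebibliography}{99}
\bibitem{atanasov} A. Atanasov, J. A. Zavatone-Veth, and C. Pehlevan, Scaling and renormalization in high-dimensional regression, arXiv:2405.00592.
\bibitem{cheng} C. Cheng and A. Montanari, Dimension free ridge regression, Ann. Statist. \textbf{52}, 2879 (2024).
\bibitem{zp} J. A. Zavatone-Veth and C. Pehlevan, Nadaraya--Watson kernel smoothing as a random energy model, J. Stat. Mech. (2025), arXiv:2408.03769.
\bibitem{derrida} B. Derrida, Random-energy model: An exactly solvable model of disordered systems, Phys. Rev. B \textbf{24}, 2613 (1981).
\bibitem{lm} C. Lucibello and M. M\'ezard, Exponential capacity of dense associative memories, Phys. Rev. Lett. \textbf{132}, 077301 (2024).
\bibitem{bm} G. Biroli and M. M\'ezard, Kernel density estimators in large dimensions, arXiv:2408.05807.
\bibitem{cd} S. Chatterjee and P. Diaconis, The sample size required in importance sampling, Ann. Appl. Probab. \textbf{28}, 1099 (2018).
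\bibitem{bruno} G. Bruno, S. Chen, Z. Lin, Y. Polyanskiy, and P. Rigollet, Scaling limits of long-context transformers, arXiv:2605.08505.
\bibitem{alemanno} F. Alemanno, Attention over noisy examples: generalization and memorization in the exponential Hopfield network, arXiv:2610.22191.
\bibitem{gross} D. J. Gross and M. M\'ezard, The simplest spin glass, Nucl. Phys. B \textbf{240}, 431 (1984).
\bibitem{bovier} A. Bovier, \emph{Statistical Mechanics of Disordered Systems} (Cambridge University Press, 2006).
\bibitem{atkinson} K. Atkinson and W. Han, \emph{Spherical Harmonics and Approximations on the Unit Sphere} (Springer, 2012), Ch.~2.
\bibitem{simon} J. Simon, An eigenframework for the generalization of 1NN, blog post (2024).
\bibitem{bkl} A. Bovier, I. Kurkova, and M. L\"owe, Fluctuations of the free energy in the REM and the $p$-spin SK models, Ann. Probab. \textbf{30}, 605 (2002).
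\bibitem{dk} A. Dembo and I. Kontoyiannis, Source coding, large deviations, and approximate pattern matching, IEEE Trans. Inf. Theory \textbf{48}, 1590 (2002).
\bibitem{kz} I. Kontoyiannis and R. Zamir, Mismatched codebooks and the role of entropy coding in lossy data compression, IEEE Trans. Inf. Theory \textbf{52}, 1922 (2006).
\bibitem{df} P. Diaconis and D. A. Freedman, Conditional limit theorems for exponential families and finite versions of de Finetti's theorem, J. Theor. Probab. \textbf{1}, 381 (1988).
\bibitem{mas} A. Mas, Lower bound in regression for functional data by representation of small ball probabilities, Electron. J. Stat. \textbf{6}, 1745 (2012).
\end{thebibliography}

\end{document}
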